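# The minimal width of neural networks is n + m when n ≥ 19m + 52

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanin and Sellke proved in 2017 that ReLU networks of width $n+m$ approximate every continuous map $\mathbb R^n\to\mathbb R^m$ uniformly on compact sets. For $m\ge2$, this width was known to be necessary for only finitely many pairs $(n,m)$. We prove that it is necessary whenever $n\ge 19m+52$, and for every $n$ when $m=2$. The same exact value holds for tanh, sigmoid, softplus and ELU, and an analogous result holds for complex modReLU networks. The lower bound comes from stable homotopy classes that do not desuspend. The new upper bounds iterate a rescaling device of Caragea, Lee, Maly, Pfander and Voigtlaender.

## 1. Introduction

Let $\sigma:\mathbb R\to\mathbb R$ be continuous. A *network* is a map
$$A_L\circ\sigma\circ A_{L-1}\circ\cdots\circ\sigma\circ A_1,$$
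where $A_\ell:\mathbb R^{d_{\ell-1}}\to\mathbb R^{d_\ell}$ is affine and $\sigma$ acts on each coordinate. Its *width* is $\max_\ell d_\ell$. Let $w_\sigma(n,m)$ be the least $d$ such that networks of width at most $d$ are dense in $C(\mathbb R^n,\mathbb R^m)$ for locally uniform convergence. The minimal width problem asks for this number.

### Previous results

**Upper bounds.** Hanin and Sellke [HS] proved $n+1\le w_{\rm ReLU}(n,m)\le n+m$. Kidger and Lyons [KL] obtained $n+m+2$ for a very general class of activations. Hwang [H1] reduced the problem to one about embeddings and obtained $\max(2n+1,m)+c$, with $c\in\{0,1,2\}$ depending on $\sigma$.

**Lower bounds.** For monotone $\sigma$ and $m\le2n$, the best general bound was $\max(n,m)+1$ [J, KMP, RCG].

**Exact values.** For $m\ge 2$, the equality $w_{\rm ReLU}(n,m)=n+m$ was known for $(1,2)$ [PYLS] and $(2,2)$ [H1]. In October 2026, Chu and Weinkove [CW] proved it for $n\in\{2,3,4,7,8\}$ and $m\le n$. They note that the minimal width remains unknown for most $(n,m)$. Hwang [H2] has further exact values for approximation in $W^{1,\infty}$, but those lower bounds use control of derivatives.

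**Complex networks.** Here the affine maps are complex and width counts complex neurons. For the activation $\operatorname{modReLU}(z)=\max(|z|-1,0)\operatorname{sgn}z$, the results of Geuchen, Jahn and Matt [GJM] give the upper bound $2n+2m+1$.

### New results

Call $\sigma$ *curved* if it is $C^2$ near some point at which $\sigma''\ne0$.

**Theorem 1.** Let $n\ge19m+52$.

* (a) Every continuous monotone $\sigma$ satisfies $w_\sigma(n,m)\ge n+m$. Equality holds for ReLU, leaky ReLU and every monotone curved activation.
* (b) Every continuous $\sigma$ satisfies $w_\sigma(n,m)\ge n+m-1$. For every curved $\sigma$, such as GELU or SiLU, the minimal width is $n+m-1$ or $n+m$.

For example, $w_{\rm ReLU}(784,10)=794$, where the earlier lower bound was $785$. A hypothesis of the form $n\gtrsim m$ is necessary: by [H1], the ReLU formula fails when $m\ge n+3\ge5$.

**Theorem 2.** If $\sigma$ is continuous and monotone and $m\le2n$, then
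$$w_\sigma(n,m)\ge n+\lfloor m/2\rfloor+1.$$
In particular, $w_\sigma(n,2)=n+2$ for all $n$ when $\sigma$ is ReLU, leaky ReLU, or monotone and curved.

**Theorem 3.** Complex modReLU networks of width $n+m$ are dense in $C(\mathbb C^n,\mathbb C^m)$. This width is minimal if $n\ge19m+26$ or $m\le2$.

### Method

Caragea et al. [CLMPV, §2] obtain $\operatorname{Im}z$ from the first-order error of a rescaled modReLU neuron. This lets them transfer real constructions to complex networks. Isolating the error term costs extra neurons. In Section 8 we instead let it accumulate over many layers, which costs no width.

The lower bound needs a separate topological argument. If width $n+m-1$ sufficed, every map $S^n\to\Sigma^mY$ would stably be a suspension (Section 3). Sections 4–6 construct a counterexample for each large $n$ using K-theory. The construction is related in spirit to the parallelizable manifolds of large embedding codimension found by Hsiang and Szczarba [HSz].

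## 2. From networks to embeddings

Following [H1], let $\omega(n,m)$ be the least $d\ge m$ with this property: every continuous $f:\mathbb R^n\to\mathbb R^m$ is a locally uniform limit of maps $g$ that occur in smooth embeddings
$$(g,h):\mathbb R^n\to\mathbb R^m\times\mathbb R^{d-m}.$$
The property then holds for all larger $d$. Appending smooth approximations of further output coordinates gives
$$\omega(n,k)\le\omega(n,m)+k-m\qquad(k\ge m).\tag{1}$$

**Lemma 4.**

* (a) If $\sigma$ is monotone, then $w_\sigma\ge\omega$ (see [H1]).
* (b) For every continuous $\sigma$, $w_\sigma\ge\omega-1$.
* (c) If modReLU networks of width $d$ are dense in $C(\mathbb C^n,\mathbb C^m)$, then $2d\ge\omega(2n,2m)$.

*Proof.* Let $\mathcal D_d$ be the set of locally uniform limits of diffeomorphisms of $\mathbb R^d$. It is closed under composition and contains all affine self-maps. After padding, a network of width $d$ has the form $\mathrm{pr}\circ F\circ\mathrm{incl}$, where $F$ is a composition of affine self-maps of $\mathbb R^d$ and activation layers. If $F\in\mathcal D_d$, then $F\circ\mathrm{incl}$ is a limit of smooth embeddings.

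(a) Mollifying $\sigma$ and adding $\pm\varepsilon x$ shows that activation layers lie in $\mathcal D_d$.

(b) The shear $(x,y)\mapsto(x,y+\sigma(x_1))$ lies in $\mathcal D_{d+1}$. Composing it with linear maps gives $(x,y)\mapsto(\sigma(x_1),x_2,\dots,x_d,0)$. Repeating this for each coordinate and layer shows that $(x,y)\mapsto(F(x),0)$ lies in $\mathcal D_{d+1}$.

(c) modReLU is a limit of smooth radial diffeomorphisms of $\mathbb C$, so $F\in\mathcal D_{2d}$. ∎

The main work is the following statement.

**Theorem 5.** If $m\ge2$ and $n\ge19m+52$, then $\omega(n,m)\ge n+m$.

## 3. Narrow networks force desuspension

**Proposition 6.** Let $n>k\ge2$ and suppose $\omega(n,k)\le n+k-1$. For every finite pointed complex $Y$ and every $\alpha\in\pi_n(\Sigma^kY)$, some $\alpha'\in\pi_{n-1}(\Sigma^{k-1}Y)$ has the same image as $\alpha$ in the stable group $\pi^s_{n-k}(Y)$.

*Proof.* The collapse $\Sigma^k(Y_+)\to\Sigma^kY$ has a homotopy section, so $\alpha$ lifts to $\alpha_+\in\pi_n(\Sigma^k(Y_+))$. By the Pontryagin–Thom construction, $\alpha_+$ is represented by a closed normally framed submanifold $M^{n-k}\subset\mathbb R^n$ with a map to $Y$.

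The framing identifies a tubular neighbourhood $W$ with $M\times D^k$, and $W$ maps to $Y$ through $M$. Extend the projection $W\to D^k$ to a continuous map $f:\mathbb R^n\to\mathbb R^k$.

By hypothesis there is a smooth embedding $e=(g,h):\mathbb R^n\to\mathbb R^k\times\mathbb R^{n-1}$ with $|g-f|<1/2$ on $W$. Choose a regular value $y$ of $g$ with $|y|<1/2$, and put $M'=W\cap g^{-1}(y)$. Frame $M'$ by a right inverse $\lambda:\mathbb R^k\to\mathbb R^n$ of $dg$ along $M'$.

The linear homotopy from $f$ to $g-y$ has no zero on $\partial W$. Make it transverse to $0$, keeping its ends fixed. Its zero set is then a framed bordism over $Y$ from $M$ to $M'$. So $M'$ also represents $\alpha_+$, with stable tangential framing
$$a:TM'\oplus\mathbb R^k\to\mathbb R^n,\qquad a(v,u)=v+\lambda u.$$

Since $g$ is constant on $M'$, the map $h$ embeds $M'$ in $\mathbb R^{n-1}$. We now frame this embedding.

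As $\mathbb R^n$ is contractible, $e$ has a normal framing $\nu$. The family of isomorphisms
$$(de,\nu):\mathbb R^n\oplus\mathbb R^{k-1}\to\mathbb R^k\oplus\mathbb R^{n-1}$$
is defined on all of $\mathbb R^n$, so it is homotopic to a constant family. Along $M'$, put $\nu'=\nu-de\circ\lambda\circ\mathrm{pr}_1\circ\nu$. Then $\nu'$ takes values in $0\oplus\mathbb R^{n-1}$, and $(de,\nu')$ is homotopic to $(de,\nu)$ through isomorphisms. Moreover,
$$(de,\nu')\big(a(v,u),p\big)=\big(u,\ b(v,p)+dh(\lambda u)\big),\qquad b(v,p):=dh(v)+\nu'p.$$
Thus $b:TM'\oplus\mathbb R^{k-1}\to\mathbb R^{n-1}$ is an isomorphism, and $\nu'$ frames $h(M')$.

Scaling the term $dh(\lambda u)$ to zero shows that the stable framings $a$ and $b$ agree up to homotopy and a constant matrix. Hence $h(M')$ defines an element of $\pi_{n-1}(\Sigma^{k-1}(Y_+))$ that is stably $\pm\alpha_+$. Correct the sign and project to $Y$. ∎

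## 4. Reduction to a stable problem

For a pointed space or spectrum $X$, and $1\le k\le\infty$, put
$$D_kX=S^{k-1}_+\wedge_{C_2}(X\wedge X).$$
Here $C_2$ acts antipodally on the sphere and swaps the two factors. The functor $D_k$ commutes with $\Sigma^\infty$, and there are natural cofibre sequences
$$D_{k-1}X\to D_kX\to\Sigma^{k-1}X\wedge X.\tag{2}$$
We use two classical facts. Base points are not counted as cells.

**(F)** A finite spectrum with cells in dimensions $[c,2c]$, where $c\ge2$, is the suspension spectrum of a finite complex with the same cells. This follows from Freudenthal's theorem.

**(E)** If the cells of a complex $Y$ have dimension at least $t\ge2$, and $t\le q\le3t-2$, there is an exact sequence
$$\pi_q(\Omega^k\Sigma^kY)\xrightarrow{H}\pi_q^s(D_kY)\xrightarrow{P}\pi_{q-1}(Y).$$
It is natural in $Y$ and compatible with increasing $k\le\infty$.

This is Milgram's generalized EHP sequence [Mi]. To check the range, use May's model of $\Omega^k\Sigma^kY$ [M1]. It has a filtration with $F_1\simeq Y$ and $F_2/F_1\simeq D_kY$, and its remaining cells have dimension at least $3t$. The Blakers–Massey and Freudenthal theorems then identify $\pi_q(\Omega^k\Sigma^kY,Y)$ with $\pi^s_q(D_kY)$.

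**Proposition 7.** Let $X$ be a finite spectrum with cells in $[t,2t]$. Let $2\le t\le q\le3t-2$ and $k\ge2$. Suppose that some $z\in\pi_q^s(D_kX)$ has an image in $\pi_q^s(D_\infty X)$ that does not come from $\pi_q^s(D_{k-1}X)$. Then $\omega(q+k,k)\ge q+2k$.

*Proof.* Regard $X$ as a space by (F), and put $Y=X\cup_{P(z)}e^q$. For every $j\le\infty$, the cells of $D_jY/D_jX$ have dimension at least $q+t\ge q+2$. So $\pi_q^s(D_jX)=\pi_q^s(D_jY)$.

In $Y$ we have $P(z)=0$. Hence $z=H(\alpha)$ for some $\alpha\in\pi_{q+k}(\Sigma^kY)$.

If $\omega(q+k,k)<q+2k$, Proposition 6 gives $\alpha'\in\pi_q(\Omega^{k-1}\Sigma^{k-1}Y)$ with the same stable image as $\alpha$. Then $H(\alpha')\in\pi_q^s(D_{k-1}X)$ and $z$ agree in $\pi_q^s(D_\infty X)$. This contradicts the hypothesis. ∎

## 5. K-theory of extended squares

Let $K$ be 2-complete periodic complex K-theory, with $K_*=\mathbb Z_2[\beta^{\pm1}]$. All homology is reduced. For $\ell\in\{3,-1\}$, the Adams operation $\psi^\ell$ is an automorphism of the $E_\infty$ ring $K$ [GH], and $\psi^\ell\beta=\ell\beta$.

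Fix an odd $t\ge3$ and an integer $r\ge2$. Write $P_a^b=\mathbb{RP}^b/\mathbb{RP}^{a-1}$, so that $D_kS^t=\Sigma^tP_t^{t+k-1}$.

For $i\ge1$, Adams [A, §7] computes $K^0(P_t^{t+2i-1})=\mathbb Z/2^i$, with trivial action of $\psi^\ell$, and $K^1(P_t^{t+2i-1})=0$. By universal coefficients,
$$K_{t-1}(D_{2i}S^t)=\mathbb Z/2^i\ \text{ with trivial action of }\psi^\ell,\qquad K_t(D_{2i}S^t)=0.\tag{3}$$
Two further facts follow.

* The group $K_{t-1}(D_{2r}S^t)$ injects into $K_{t-1}(D_\infty S^t)$, because $K_0(P^\infty_{t+2r})=0$.
* By (2), the torsion subgroup of $K_{t-1}(D_{2r-1}S^t)$ is $\mathbb Z/2^{r-1}$.

The next lemma is a simple case of the construction of power operations in K-homology; compare [BMMS, Ch. IX].

**Lemma 8.** For finite spectra $X$ with only odd-dimensional cells, there is a natural homomorphism
$$Q:K_t(X)/2^r\to K_{t-1}(D_{2r}X)$$
that commutes with $\psi^3$ and $\psi^{-1}$. Moreover:

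1. If $x\notin2K_t(X)$, the image of $Q(x)$ in $K_{t-1}(D_\infty X)$ has order exactly $2^r$.
2. The torsion of $K_{\rm even}(D_{2r-1}X)$ is killed by $2^{r-1}$.
3. Every torsion element in the image of $K_{\rm even}(D_{2r-2}X)\to K_{\rm even}(D_\infty X)$ is killed by $2^{r-1}$.

*Proof.* We have
$$K\wedge D_kX\simeq S^{k-1}_+\wedge_{C_2}\big((K\wedge X)\wedge_K(K\wedge X)\big).$$
So $K\wedge D_kX$ is a functor of the $K$-module $K\wedge X$.

The group $K_t(X)$ is a free $\mathbb Z_2$-module. A basis of it identifies $K\wedge X$ with a wedge of copies of $K\wedge S^t$. This gives splittings, compatible as $k$ increases:
$$K_*(D_kX)\cong\bigoplus_aK_*(D_kS^t)\ \oplus\ \bigoplus_{a<b}K_*(\Sigma^{2t}S^{k-1}_+).\tag{4}$$
The second sum is torsion-free. Statements 2 and 3 follow from (4) and the calculations above.

Let $\kappa$ generate $K_{t-1}(D_{2r}S^t)$. An element $x\in K_t(X)$ is a module map $K\wedge S^t\to K\wedge X$. Define $Q(x)$ to be the image of $\kappa$ under the induced map $K\wedge D_{2r}S^t\to K\wedge D_{2r}X$. Since $\psi^\ell$ is an $E_\infty$ map and fixes $\kappa$, we get $\psi^\ell Q(x)=Q(\psi^\ell x)$.

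To compute $Q(x+x')$, factor $x+x'$ through the pinch map $S^t\to S^t\vee S^t$. In the splitting (4) for $S^t\vee S^t$, the image of $\kappa$ is $(\kappa,\kappa,0)$. Indeed, its last component is a torsion element of a torsion-free group. So $Q$ is additive, and it is killed by $2^r$.

Finally, if $x\notin 2K_t(X)$, extend $x$ to a basis. Then $Q(x)$ is the class $\kappa$ in the first summand of (4). This proves statement 1. ∎

We also need the following consequence of the Adams conjecture.

**(J)** Let $A$ be a finite 3-connected suspension. Every $\rho\in\widetilde{KO}{}^0(A)_{(2)}$ with $\psi^3\rho=\rho$ lies in the image of the unit map from stable cohomotopy $\pi_s^0(A)_{(2)}$.

This follows from Sullivan's splitting of the space $SF$ of stable degree-one maps of spheres [M2, Ch. V, §§3–4]. Localize at 2, and let $J_\otimes$ be the fibre of $\psi^3/1:BO_\otimes\to BSpin_\otimes$. The splitting theorem says that the unit $SF\to BO_\otimes$ lifts to a map $SF\to J_\otimes$ that has a homotopy section. The class $1+\rho$ lifts to $J_\otimes$, hence to $SF$. Since $[A,SF]=1+\pi^0_s(A)$, this gives (J).

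## 6. Proof of Theorem 5

### Parameters

Put $r=\lfloor m/2\rfloor+1\ge2$. Then $2r-1\ge m$ and $n\ge38r+14$.

Choose $k\in\{2r-1,2r\}$ so that $q=n-k$ is even. Then $q\ge36r+14$. Choose an odd $t$ with $3t\in\{q+3,q+5,q+7\}$, and put $s=q-2t$. We have
$$q\le3t-3,\qquad s\ge\frac{q-14}{3}\ge12r,\qquad t\ge s+3.\tag{5}$$
By (1), it suffices to prove $\omega(n,k)\ge n+k$.

Write $q=t-1+2i$, and choose $j\ge1$ with $i+j\equiv0\pmod{2^r}$. Define the spectra
$$T=\mathbb{CP}^{j+r-1}/\mathbb{CP}^{j-1},\qquad C=\Sigma^{-2}\mathbb{CP}^2,\qquad X=\Sigma^{t-2j}\,T\wedge C.$$
The cells of $X$ have odd dimensions in $[t,t+2r]$. This range does not depend on $j$, which is why a linear condition on $n$ suffices.

### Step 1: classes with known Adams operations

We have $K^0(T)=\xi^j\mathbb Z_2[\xi]/(\xi^{j+r})$, with $\psi^\ell\xi=(1+\xi)^\ell-1$. Consider the functional
$$\xi^jp(\xi)\longmapsto p(-2)\bmod 2^r.$$
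It is well defined because $(-2)^r\equiv0$. It is invariant under $\psi^\ell$: for odd $\ell$, the series $\psi^\ell\xi$ and $\psi^\ell\xi/\xi$ take the values $-2$ and $1$ at $\xi=-2$.

Lift this functional to $u\in K_0(T)=\operatorname{Hom}(K^0(T),\mathbb Z_2)$. Then
$$\psi^\ell u\equiv u\pmod{2^r},\qquad u\notin2K_0(T).$$

The same formula for $\psi^\ell\xi$ on $\mathbb{CP}^2$ shows that $K_0(C)$ has a basis $\iota,v$ with
$$\psi^\ell\iota=\iota,\qquad\psi^\ell v=\ell^{-1}v+\tfrac12(1-\ell^{-1})\iota.$$
Explicitly, $\iota=\beta b_1$ and $v=-\beta b_2$, where $b_1,b_2$ is the basis dual to $\xi,\xi^2$. Consequently,
$$v+\psi^{-1}v=\iota,\qquad\psi^3v-v=-\tfrac13(v-\psi^{-1}v).\tag{6}$$

Define a homomorphism
$$\Theta:K_0(C)\to K_q(D_{2r}X),\qquad\Theta(a)=\beta^iQ(\beta^ju\otimes a).$$
Its image is killed by $2^r$. Since $\ell^{i+j}\equiv1\pmod{2^r}$, we have
$$\psi^\ell\Theta(a)=\ell^{i+j}\Theta(\psi^\ell a)=\Theta(\psi^\ell a).$$
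By (6), the torsion class $y=\Theta(v)$ therefore satisfies
$$y+\psi^{-1}y=\Theta(\iota),\qquad\psi^3y-y=-\tfrac13(y-\psi^{-1}y).\tag{7}$$

### Step 2: realizing $\Theta(\iota)$ in stable homotopy

The cells of $D_{2r}X$ lie in $[2t,\,2t+6r-1]$. So its shifted Spanier–Whitehead dual $\Sigma^q(D_{2r}X)^\vee$ has cells in $[s-6r+1,\,s]$. By (5), fact (F) applies to the desuspension of this spectrum. Hence
$$\Sigma^q(D_{2r}X)^\vee\simeq\Sigma^\infty A$$
for a finite 3-connected suspension $A$.

Duality identifies $\pi_q^s(D_{2r}X)$ with $\pi^0_s(A)$, and $K_q(D_{2r}X)$ with $\widetilde{KU}{}^0(A)\otimes\mathbb Z_2$. These identifications respect unit maps and Adams operations. We may thus view $y$ as a 2-primary torsion element of $\widetilde{KU}{}^0(A)$.

Let $\rho\in\widetilde{KO}{}^0(A)$ be the realification of $y$. Realification commutes with $\psi^3$ and annihilates $y-\psi^{-1}y$. So (7) gives $\psi^3\rho=\rho$. The complexification of $\rho$ is $y+\psi^{-1}y=\Theta(\iota)$.

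By (J), there is a class
$$z\in\pi_q^s(D_{2r}X)$$
whose K-theory Hurewicz image is an odd multiple of $\Theta(\iota)$. The element $\beta^ju\otimes\iota$ is not divisible by 2. By Lemma 8(1),
$$\text{the Hurewicz image of }z\text{ has order }2^r\text{ in }K_q(D_\infty X).\tag{8}$$

### Step 3: the case $k=2r$

By (5), $q$ exceeds the dimension of $D_{2r-1}X$. So $\pi_q^s(D_{2r-1}X)$ is finite, by Serre's theorem. By Lemma 8(2), its Hurewicz image is killed by $2^{r-1}$.

By (8), the image of $z$ in $\pi_q^s(D_\infty X)$ therefore does not come from $D_{2r-1}X$. Proposition 7 gives $\omega(n,k)\ge n+k$.

### Step 4: the case $k=2r-1$

Give the complex bordism spectrum $MU$ its usual cell structure, with one 0-cell and only even cells. Let $\hat X$ be the $(2t-1)$-skeleton of $X\wedge MU$. It is a finite spectrum with odd cells in $[t,2t-1]$. By (5), it contains $X$ as a subcomplex. Since all cells are odd, $K_t(X)\to K_t(\hat X)$ is split injective.

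By (2), the obstruction to lifting $z$ to $D_{2r-1}X$ is an element
$$o\in\pi^s_{q-2r+1}(X\wedge X).$$
Its degree is odd, whereas $X\wedge X$ has only even cells. So $o$ vanishes in $MU_*(X\wedge X)$, and hence in the homotopy of $(X\wedge MU)\wedge(X\wedge MU)$.

The last spectrum is obtained from $\hat X\wedge\hat X$ by attaching cells of dimension at least $3t+1>q+1$. Thus $o$ already vanishes in $\hat X\wedge\hat X$. The image of $z$ therefore lifts to some $\hat z\in\pi_q^s(D_{2r-1}\hat X)$.

The element $\beta^ju\otimes\iota$ is still not divisible by 2 in $K_t(\hat X)$. By naturality of $Q$ and Lemma 8(1), the Hurewicz image of $\hat z$ has order $2^r$ in $K_q(D_\infty\hat X)$. By Lemma 8(3), it does not come from $D_{2r-2}\hat X$. Proposition 7, applied to $\hat X$, gives $\omega(n,k)\ge n+k$. ∎

## 7. A lower bound in all dimensions

As in [CW], we look for antipodal coincidences that survive perturbation. A dimension count replaces their immersion of projective space.

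**Proposition 9.** If $m\le2n$, then $\omega(n,m)\ge n+\lfloor m/2\rfloor+1$.

*Proof.* Put $c=\lceil m/2\rceil$ and $j=n-c\ge0$. We must show $\omega(n,m)>m+j$.

Write points of $\mathbb R^n$ as $(v,p_1,\dots,p_{c-1})$ with $v\in\mathbb R^{j+1}$, and put $p_0=|v|^2-1$. The equations $p_0=\dots=p_{c-1}=0$ define the sphere $S^j\subset\mathbb R^n$. Let $V$ be the span of the polynomials $v_av_b$, $p_i$ and $p_iv_a$, where $0\le i<c$.

For $\phi\in V$, the function $F_\phi(x,y)=\phi(x)-\phi(y)$ vanishes at $(v,-v)$ for all $v\in S^j$. At each such point, the covectors $dF_\phi$ span a space of dimension at least $j+2c$. Indeed, the functions $p_i$ and $p_iv_a$ give the $2c$-dimensional conormal space of $S^j\times S^j$, and the quadratic forms give all covectors on $T_vS^j\times0$.

Consider the semialgebraic set
$$\Big\{(v,\theta,\phi_1,\dots,\phi_m)\in S^j\times S^{m-1}\times V^m:\ \sum_a\theta_a\,dF_{\phi_a}|_{(v,-v)}=0\Big\}.$$
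Its dimension is at most $j+(m-1)+\dim V^m-(j+2c)$, which is less than $\dim V^m$. So there is $f\in V^m$ for which $F(x,y)=f(x)-f(y)$ is a submersion at every point $(v,-v)$ with $v\in S^j$.

Let $R(v)$ be the minimal-norm right inverse of $dF$ at $(v,-v)$. For $u\in\mathbb R^m$, put $\Psi(v,u)=(v,-v)+R(v)u$. Exchanging the two components of $\Psi(v,u)$ gives $\Psi(-v,-u)$. Also $F(\Psi(v,u))=u+O(|u|^2)$. Fix $\delta>0$ such that, for $|u|\le\delta$, the point $\Psi(v,u)$ is off the diagonal and $|F(\Psi(v,u))-u|<\delta/2$.

Let $e=(g,h):\mathbb R^n\to\mathbb R^m\times\mathbb R^j$ be continuous, with $|g-f|<\delta/4$ at both components of all these points. Define an odd map on $S^j\times D^m_\delta$ by
$$G(v,u)=e(x)-e(y),\qquad(x,y)=\Psi(v,u).$$
Its $\mathbb R^m$-component is at distance less than $\delta$ from $u$. Extend $G$ over $D^{j+1}\times\partial D_\delta^m$ by
$$(\tau v,u)\mapsto\tau G(v,u)+(1-\tau)(u,0),\qquad0\le\tau\le1.$$
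This extension has no zeros.

We now have an odd map $\partial(D^{j+1}\times D^m_\delta)\cong S^{m+j}\to\mathbb R^{m+j}$. By the Borsuk–Ulam theorem it has a zero, which must be a zero of $G$. So $e$ is not injective. ∎

## 8. Upper bounds by iterated rescaling

Consider states $(x,y)$ with $n$ input coordinates and $m$ output coordinates. It suffices to approximate, in width $n+m$, all shears
$$(x,y)\mapsto(x,\ y+c\,g(x)e_a),\tag{9}$$
where $g$ is a continuous scalar function, $c$ is a scalar and $1\le a\le m$. We then start from $(x,0)$, apply one shear for each output, and project to $y$.

Maps that can be approximated on compact sets at a given width can be composed at that width: choose the outer approximation first and use its uniform continuity. So the functions $g$ for which all shears (9) can be approximated form a closed linear space $\mathcal V$. It contains the affine functions.

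**Proposition 10.** If $\sigma$ is curved or is a leaky ReLU, then $w_\sigma(n,m)\le n+m$.

*Proof.* Restrict $x$ to a fixed compact set $B$, so that $\mathcal V\subset C(B)$.

Let $\sigma$ be curved. Choose a point $b$ near which $\sigma$ is $C^2$ and at which $\sigma'(b)\sigma''(b)\ne0$. Locally uniformly as $h\to0$,
$$\sigma_h(x):=\frac{\sigma(b+hx)-\sigma(b)}{h\sigma'(b)}=x+\gamma hx^2+o(h),\qquad\gamma=\frac{\sigma''(b)}{2\sigma'(b)}\ne0.$$
Thus one neuron can carry a coordinate through a layer almost unchanged, as in [KL].

With $h=\tau/(\gamma N)$, the $N$-fold iterate of $\sigma_h$ is a consistent Euler scheme for $\dot x=x^2$. It converges to $\varphi_\tau(x)=x/(1-\tau x)$ on compact subsets of $\{\tau x<1\}$. (Flows are also used for narrow networks in [H2].)

Let $L\ne0$ be a linear form with $|L|<1$ on $B$. Change input coordinates so that $L$ is the first one. Apply $\varphi_1$ to it, add a multiple of the result to $y_a$, apply $\varphi_{-1}$, and change coordinates back. This shows that $L/(1-L)\in\mathcal V$.

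Replace $L$ by $\varepsilon L$ and differentiate repeatedly at $\varepsilon=0$. It follows that all powers of linear forms lie in $\mathcal V$. These span the polynomials, so $\mathcal V=C(B)$.

For the leaky ReLU $\sigma(x)=\max(x,\mu x)$ with $0<\mu<1$, a shifted neuron computes the identity on any compact set. Also $\sigma^{-1}(x)=-\sigma(-x)/\mu$. The same conjugation gives $\sigma(L+b)\in\mathcal V$ for all $L$ and $b$. These functions, with the affine ones, span all continuous piecewise linear functions of $L$. So again all powers of $L$ lie in $\mathcal V$. ∎

**Proposition 11.** modReLU networks of width $n+m$ are dense in $C(\mathbb C^n,\mathbb C^m)$.

*Proof.* Let $\sigma$ be modReLU. Call $\phi:\mathbb C\to\mathbb C$ *available* if the map applying $\phi$ to one coordinate and fixing the others is a locally uniform limit of networks of width $n+m$.

The expansion underlying [CLMPV, §2] is
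$$\sigma(z+R)-(R-1)=z-\frac{i\operatorname{Im}z}{R}+O(R^{-2})\qquad(R\to\infty).$$
So a single neuron approximates the identity, and $\sigma$ is available.

Iterating the left side $\lfloor\tau R\rfloor$ times shows that $u+iv\mapsto u+ie^{-\tau}v$ is available for every $\tau\ge0$. Complex affine maps are also available. By the singular value decomposition, so is every orientation-preserving real affine automorphism of $\mathbb C$.

We can therefore rescale the real and imaginary directions at different rates. Taylor expansion gives
$$\operatorname{Re}\sigma(2+h^2u+ihv)=1+h^2\Big(u+\frac{v^2}8\Big)+O(h^4),$$
$$\operatorname{Im}\sigma(2+h^2u+ihv)=\frac{hv}2+O(h^3).$$
Hence $(u,v)\mapsto(u+v^2/8,v)$ is available. Conjugating by real scalars gives $(u,v)\mapsto(u+cv^2,v)$ for all real $c$.

If $\phi$ and $\phi^{-1}$ are available, conjugating (9) shows that $\mathcal V$ is invariant under substituting $\phi$ in the first input $z_1=u+iv$. It is likewise invariant under invertible complex affine changes of the input.

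Since $u+iv$ and $2u+iv$ lie in $\mathcal V$, so do $u$ and $v$. Repeatedly substituting $(u,v)\mapsto(v,v^2-u)$ produces polynomials in $\mathcal V$ of arbitrarily large degree $N$.

A scaling limit isolates the top homogeneous part of such a polynomial. Rotate so that its $u^N$-coefficient is nonzero, substitute $(u,\varepsilon v)$, and let $\varepsilon\to0$. This gives $u^N\in\mathcal V$. Differences of translates give all lower powers.

Thus $(\operatorname{Re}L)^N\in\mathcal V$ for every complex linear form $L$ and every $N$. These functions span all polynomials on $\mathbb R^{2n}$. The Stone–Weierstrass theorem completes the proof. ∎

### Proofs of Theorems 1–3

For Theorem 1, the lower bounds follow from Lemma 4(a,b), together with Theorem 5 when $m\ge2$ and Proposition 9 when $m=1$. For Theorem 2, the lower bound follows from Lemma 4(a) and Proposition 9. In both theorems, the upper bounds are those of [HS] and Proposition 10.

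For Theorem 3, the upper bound is Proposition 11. Suppose that width $d$ suffices. If $n\ge19m+26$, then $2n\ge19(2m)+52$, so Lemma 4(c) and Theorem 5 give $2d\ge2n+2m$. If $m\le2$, Lemma 4(c) and Proposition 9 give $2d\ge2n+m+1$, which again forces $d\ge n+m$. ∎

### What remains open

We have not optimized the constants 19 and 52. For $3\le m\le2n$ and $n<19m+52$, Theorem 2 gives a lower bound but does not in general give the exact value. For non-monotone curved activations, Theorem 1 leaves a gap of one neuron.
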